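\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\title{Lifting metrics from arbitrary orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let a Lie group $G$ act properly and isometrically on a smooth Riemannian manifold $(M,g)$, and assume the orbit space $X=M/G$ is connected and not a point. Write $M_0$ for the union of the principal orbits. Its image $X_0$ is a manifold, open and dense in $X$. Every $G$-invariant Riemannian metric on $M$ induces one on $X_0$, which determines the distance between any two orbits. K. Grove asked which metrics on the orbit space arise in this way (see \cite{Mendes13}). We answer this for every proper action in the H\"older classes $C^{0,\alpha}$ and $C^{1,\alpha}$.

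The answer is in terms of geodesics. Call a unit speed geodesic $\gamma$ of $M$ \emph{regular} if it is normal to the orbits and meets $M_0$. It then leaves $M_0$ only at isolated times, and at all other times $\dot\gamma^\flat=g(\dot\gamma,\cdot)$ descends to a covector on $X_0$. By a \emph{$q$-tensor} on $X_0$ we mean a section $F$ of $\Sym^qTX_0$, with no regularity assumed, regarded as a function on $T^*X_0$.

Let $s=k+\alpha$, with $k\geq0$ an integer and $0<\alpha<1$, and write $C^s$ for $C^{k,\alpha}_{\mathrm{loc}}$. For an open set $U\subset M$, let $\|F\|_U$ be the infimum of the constants $C$ with the following property. For every regular geodesic $\gamma:I\to U$ of length at most one, $t\mapsto F(\dot\gamma(t)^\flat)$ extends to a function $u\in C^k(I)$ with
$$|u|\leq C,\qquad |u^{(k)}(t)-u^{(k)}(t')|\leq C|t-t'|^\alpha .$$
We say $F$ is \emph{$C^s$ along geodesics} if each point of $M$ has a neighborhood $U$ with $\|F\|_U<\infty$. For $s=\infty$ we require this for all finite $s$.

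\begin{theorem}
\label{metric}
Let $0<s<2$, $s\neq1$. Let $h$ be a Riemannian metric on $X_0$, with dual metric $h^*$. Then $h$ is induced by a $G$-invariant Riemannian metric of class $C^s$ on $M$ if and only if
\begin{enumerate}
\item[(i)] $h^*$ is $C^s$ along geodesics, and
\item[(ii)] near each point of $X$, $h$ is at most a constant multiple of the metric induced by $g$.
\end{enumerate}
\end{theorem}

For example, let $SO(n)$ act on $\R^n$ and let $h=dr^2/a(r)$. The conditions say that $a(|t|)$ extends to a positive $C^s$ function on $\R$.

Both conditions involve only the metric space $X$, not the group or its isotropy representations. This gives:

\begin{corollary}
\label{independent}
Let $M/G\to M'/G'$ be an isometry between orbit spaces of complete Riemannian manifolds, and let $0<s<2$, $s\neq1$. Then the isometry identifies the metrics induced by $G$-invariant $C^s$ metrics on $M$ with those induced by $G'$-invariant $C^s$ metrics on $M'$.
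\end{corollary}

This applies, for instance, when $M'$ is the Luna--Richardson reduction of $M$, or any other generalized section (see \cite{AL}).

Theorem \ref{metric} comes from a result about symmetric tensors of any order. Let $N\subset T^*M$ be the set of covectors annihilating the orbits, and $N_0$ its part over $M_0$, so that $N_0/G=T^*X_0$. A \emph{lift} of a $q$-tensor $F$ is a $G$-invariant section of $\Sym^qTM$ which agrees with $F$ on $N_0$. Thus an invariant metric induces $h$ exactly when its dual is a lift of $h^*$.

\begin{theorem}
\label{tensors}
Let $q\geq0$, and let $s\in(0,\infty]$ not be an integer. Assume that $s<2$, or that $q\leq1$, or that all slice representations are polar. Then a $q$-tensor on $X_0$ has a lift of class $C^s$ if and only if it is $C^s$ along geodesics.
\end{theorem}

For context, the published answers to Grove's question that we know of all concern orbifold quotients. Mendes showed that smooth orbifold metrics lift, for polar actions \cite{Mendes13} and more generally when $X$ is an orbifold \cite{Mendes12}. See also \cite{KSR}. The orbit space is an orbifold exactly when all slice representations are polar \cite{LT}, so Theorem \ref{tensors} contains a version of these results in finite regularity, with no loss of derivatives. For general actions, Schwarz \cite{Schwarz80} proved that smooth strata-preserving vector fields lift. His theorem is an essential input here, and the case $q=1$ above extends it to all non-integral H\"older classes. For trivial $G$, Theorem \ref{tensors} is a statement of the type of Boman's theorem \cite{Boman} and of Korn's inequality in H\"older spaces (see \cite{MS}).

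In higher regularity the problem reduces to a finite-dimensional one in each degree. In section \ref{polynomial} we attach to each orthogonal representation $V$ of a compact group finite-dimensional vector spaces $\Ob_{p,q}(V)$, for $p,q\geq0$.

\begin{theorem}
\label{obstruction}
Let $q\geq0$, and let $s\in(0,\infty]$ not be an integer. Suppose $\Ob_{p,q}(V)=0$ for all $p<s$ and all slice representations $V$ of $M$. Then the conclusion of Theorem \ref{tensors} holds, and if $q=2$ so does that of Theorem \ref{metric}. Conversely, if the conclusion of Theorem \ref{tensors} holds for a representation $M=V$, then $\Ob_{p,q}(V)=0$ for all $p<s$.
\end{theorem}

We prove that $\Ob_{p,q}(V)=0$ whenever $\min(p,q)\leq1$. We do not prove that $\Ob_{p,2}(V)=0$ for all $V$ when $p\geq2$, and we know no counterexample. So for $s>2$, and in particular for $C^\infty$ metrics, Grove's question for general actions is reduced to this vanishing but is not settled here.

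The main idea is to exchange position and momentum. The set $N$ of a representation is symmetric in $x$ and $\xi$, so a metric whose coefficients have degree at most one corresponds to a function or a vector field, to which Schwarz's theorem applies. A blow-up argument then passes from polynomials to H\"older classes.

Section \ref{polynomial} treats tensors on quotients of representations that are polynomial along geodesics. Section \ref{lifting} proves the statements about tensors, and section \ref{metrics} those about metrics.

\section{Tensors that are polynomial along lines}
\label{polynomial}

Let a compact Lie group $K$ act orthogonally on a Euclidean space $V$, and let $V_0$ be the set of principal points. Identifying $V^*$ with $V$, we have
$$N=\{(x,\xi)\in V\times V:\ \langle ax,\xi\rangle=0\text{ for all }a\in\mathfrak k\}.$$
This set is preserved by all maps $(x,\xi)\mapsto(ax+b\xi,cx+d\xi)$ with $a,b,c,d\in\R$. Its fiber $N_x$ is the normal space to the orbit of $x$, and meets every orbit. If $x\in V_0$, then $N_x$ is fixed by $K_x$ and is spanned by gradients of invariant polynomials.

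We recall two sets of known results. Let $H$ be a principal isotropy group. Let $\Omega\subset V_\C$ be the set of vectors with closed $K_\C$-orbit and isotropy group conjugate to $H_\C$. It is Zariski open, by Luna's slice theorem \cite{Luna}. Under $(x,\xi)\mapsto x+i\xi$, the set $N$ consists of the vectors of least norm in their $K_\C$-orbits. By the Kempf--Ness theorem \cite{KN}, an orbit is closed if and only if it meets $N$. It then meets $N$ in a single $K$-orbit, and the isotropy group of $z\in N$ is the complexification of $K_z$. In particular $V_0=V\cap\Omega$, so $V\setminus V_0$ is an algebraic set.

Next, by \cite{Schwarz75} every element of $C^\infty(V)^K$ is a smooth function of generators of $\R[V]^K$. The Smooth Lifting Theorem \cite{Schwarz80} says that a derivation of $C^\infty(V)^K$ which preserves the ideal of every orbit type stratum is induced by a smooth invariant vector field on $V$.

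We view $q$-tensors on $V_0/K$ as invariant functions on $N_0$. Such an $F$ is \emph{polynomial along lines} if, for each $(x,\xi)\in N_0$, the function $t\mapsto F(x+t\xi,\xi)$ agrees with a single polynomial wherever it is defined. For $p\geq0$, let $\cP_{p,q}$ be the space of continuous $q$-tensors which are polynomial along lines and satisfy
$$F(\lambda x,\xi)=\lambda^pF(x,\xi)\ \ (\lambda>0),\qquad |F(x,\xi)|\leq C|x|^p|\xi|^q$$
for some $C$. Let $\cB_{p,q}\subset\cP_{p,q}$ consist of the restrictions of $K$-invariant polynomials on $V\times V$ of bidegree $(p,q)$, and put
$$\Ob_{p,q}(V)=\cP_{p,q}/\cB_{p,q}.$$
Functions that are polynomial along the geodesics of a quotient were proposed for study in \cite{AL}.

\begin{lemma}
\label{liouville}
Let $F$ be a continuous $q$-tensor which is polynomial along lines, with $|F(x,\xi)|\leq C(1+|x|)^\sigma|\xi|^q$ for some $\sigma\geq0$. Put $k=\lfloor\sigma\rfloor$.
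\begin{enumerate}
\item[(a)] $F$ is real analytic.
\item[(b)] Let $L:\R^m\to V$ be a linear map whose image $\Pi$ meets $V_0$ and satisfies $\Pi\times\Pi\subset N$. Then $F(Lv,Lw)$ agrees, where defined, with a polynomial in $(v,w)$ of degree at most $k$ in $v$.
\item[(c)] $F\in\bigoplus_{p\leq k}\cP_{p,q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the growth condition, $F$ has degree at most $k$ along each line. So $D^{k+1}F=0$ weakly on the analytic Riemannian manifold $V_0/K$, where $D$ is the derivative along the geodesic flow. On symmetric tensors $D$ is the symmetrized covariant derivative. The symbol of $D^{k+1}$ at $\zeta\neq0$ is multiplication by $\zeta^{k+1}$, which is injective. Analytic elliptic regularity gives (a).

For (b), $f(v,w)=F(Lv,Lw)$ is defined for $v$ outside a proper algebraic set. Its coefficients, as a polynomial in $w$, are tempered distributions in $v$. For each fixed $w$ we have $(w\cdot\partial_v)^{k+1}f(\cdot,w)=0$ on all of $\R^m$, and hence $\langle w,\zeta\rangle^{k+1}\hat f(\zeta,w)=0$. Near any $\zeta_0\neq0$, therefore, $\hat f(\cdot,w)$ vanishes for an open set of $w$, and so for all $w$. Thus the coefficients of $f$ are polynomials, of degree at most $k$ by the growth condition.

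Applying (b) to $L(a,b)=ax+b\xi$ gives $F(\lambda x,\xi)=\sum_{p\leq k}\lambda^pF_p(x,\xi)$. Each $F_p$ is a fixed linear combination of the functions $F(\lambda x,\xi)$ for $\lambda=1,\ldots,k+1$. So $F_p\in\cP_{p,q}$, which is (c).
\end{proof}

The proof of the next Lemma continues a function analytically along geodesics, as in the theory of adapted complex structures \cite{GS,LS}.

\begin{lemma}
\label{functions}
Every $u\in\cP_{p,0}$ is the restriction of an invariant polynomial.
\end{lemma}
\begin{proof}
Let $N_1=N\cap\Omega$. This is the set of $(x,\xi)\in N$ with $K_x\cap K_\xi$ principal. For such a pair, $x+t\xi\in V_0$ for small $t\neq0$, by the Slice Theorem. So $N_1$ is the union of the $GL_2(\R)$-translates of $N_0$. It is therefore an analytic submanifold of $V_\C$ of codimension $\dim K/H$. The gradient of $\langle ax,\xi\rangle$ at $z=x+i\xi$ is $iaz$, so the normal space of $N_1$ at $z$ is $i\mathfrak kz$. Hence $K_\C\times N_1\to\Omega$ is a surjective analytic submersion.

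For $z=x+i\xi\in N_1$, Lemma \ref{liouville}(b) shows that $u_z(a,b)=u(ax+b\xi)$ is a homogeneous polynomial of degree $p$. Put $\hat u(z)=u_z(1,i)$. Locally on $N_1$, this is a fixed linear combination of $p+1$ values $u(a_jx+b_j\xi)$ at principal points, so $\hat u$ is real analytic. Since $|u_z|\leq C|z|^p$ on the unit disc, we have $|\hat u(z)|\leq C'|z|^p$. By the Kempf--Ness theorem, $\hat u$ extends to a $K_\C$-invariant real analytic function on $\Omega$ with the same bound.

Near a point $x_0\in V_0$, the analytic function $u$ has a holomorphic extension $u_\C$, which is annihilated by $\mathfrak k_\C$. For $z\in N$ close to $x_0$, the functions $u_\C(x+\tau\xi)$ and $u_z(1,\tau)$ are holomorphic for $|\tau|<2$ and agree for real $\tau$. So $u_\C=\hat u$ on $N$ near $x_0$, and by invariance on a neighborhood of $x_0$ in $V_\C$.

As $\Omega$ is connected, $\hat u$ is holomorphic on $\Omega$. By the theorems of Riemann and Liouville it is a polynomial, and it agrees with $u$ on $V_0$.
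\end{proof}

\begin{lemma}
\label{contraction}
Let $F\in\cP_{p,q}$ with $q\geq1$, and let $\rho\in\R[V]^K$ be homogeneous of degree $l\geq1$. Then
$$F_\rho(x,\xi)=\left.\frac{d}{dt}\right|_{t=0}F(x,\xi+t\nabla\rho(x))$$
belongs to $\cP_{p+l-1,q-1}$. Moreover $\cP_{p,q}$ is finite-dimensional.
\end{lemma}
\begin{proof}
Homogeneity and the bound are clear. Up to sign, $F_\rho$ is the Poisson bracket $\{F,\rho\}$ on $N_0/K=T^*(V_0/K)$. The map $\phi_t(x,\xi)=(x+t\xi,\xi)$ is equivariant and symplectic, so it induces a symplectic map on the open subset of $N_0/K$ where it is defined. On that subset $F\circ\phi_t=\sum_{i\leq p} t^iD^iF/i!$, and similarly for $\rho$. Therefore
$$\{F,\rho\}\circ\phi_t=\sum_{i\leq p,\ j\leq l}\frac{t^{i+j}}{i!\,j!}\{D^iF,D^j\rho\},$$
so $F_\rho$ is polynomial along lines.

Finally, $F$ is determined by its $q$-fold contractions with homogeneous generators of $\R[V]^K$. By Lemma \ref{functions}, these contractions are polynomials of bounded degree.
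\end{proof}

\begin{proposition}
\label{vanishing}
If $\min(p,q)\leq1$, or if $V$ is polar, then $\Ob_{p,q}(V)=0$.
\end{proposition}
\begin{proof}
Let $F\in\cP_{p,q}$. The case $q=0$ is Lemma \ref{functions}.

If $q=1$, then $F$ is a vector field $Y$ on $V_0/K$. By Lemmas \ref{functions} and \ref{contraction}, $Y$ maps invariant polynomials to invariant polynomials, so it is a derivation of $C^\infty(V)^K$. Suppose $f\in C^\infty(V)^K$ vanishes on a stratum. The gradient of $f$ is tangent to that stratum, and so vanishes on it. The inequality $|Yf|\leq C|x|^p|\nabla f|$ holds on $V_0$, hence on $V$, and so $Yf$ vanishes on the stratum too. By the Smooth Lifting Theorem $Y$ has a smooth lift. Since $F$ is homogeneous, the degree $p$ term of the Taylor series of this lift at $0$ is again a lift.

Now let $p\leq1$ and $q\geq p$. The operator $E=x\cdot\partial_\xi$ is contraction with $\rho=|x|^2/2$, so
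$$E^{q-p}F\in\cP_{q,p}=\cB_{q,p}$$
by the cases already proved. For any vector space $U$, the operator $E$ is the raising operator of the natural $\mathfrak{sl}_2$-action on $\R[U\times U]$. Hence $E^{q-p}$ is a bijection from bidegree $(p,q)$ to bidegree $(q,p)$. Taking $U=V$, we find an invariant polynomial $P$ of bidegree $(p,q)$ with $E^{q-p}(F-P)=0$ on $N_0$.

Given $(x,\xi)\in N_0$, pull $F-P$ back by $L(a,b)=ax+b\xi$. By Lemma \ref{liouville}(b) the result is a polynomial of bidegree $(p,q)$ on $\R^2\times\R^2$, and it is killed by $E^{q-p}$. Taking $U=\R^2$, it is zero. So $F=P$ on $N_0$.

Finally let $V$ be polar, with section $\Sigma$ and generalized Weyl group $W$. By Lemma \ref{liouville}(b), $F$ is a $W$-invariant polynomial on $\Sigma\times\Sigma$. The restriction map $\R[V^2]^K\to\R[\Sigma^2]^W$ is onto, by Tevelev's two-variable theorem \cite{Tevelev}, extended to polar representations in \cite[Corollary 2.1]{Mendes13}. Since every $K$-orbit in $N_0$ meets $\Sigma\times\Sigma$, we get $F\in\cB_{p,q}$.
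\end{proof}

\section{Lifting tensors}
\label{lifting}

Fix $q$ and a finite $s=k+\alpha$. Call a representation \emph{unobstructed} if $\Ob_{p,q}=0$ for all $p\leq k$. This does not depend on the invariant inner product, since any two differ by an equivariant linear map.

The induction below rescales the metric, so we must work with families. A family of pairs $(g,F)$ on a proper $G$-manifold is \emph{uniform} if two conditions hold. The metrics $g$ form a relatively compact set of smooth invariant metrics, in the $C^\infty$ topology. And each point has a neighborhood $U$ for which the numbers $\|F\|_U$, each computed with its own $g$, are bounded.

\begin{proposition}
\label{uniform}
Suppose all slice representations of $M$ are unobstructed. Then the tensors of a uniform family have lifts which form a bounded subset of $C^{k,\alpha}_{\mathrm{loc}}$.
\end{proposition}

We first pass from a tube to its slice.

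\begin{lemma}
\label{tube}
Let $\mathcal U=G\times_KV$, with $K$ compact, so that $\mathcal U/G=V/K$. A lift of $F$ to $V$ determines a lift to $\mathcal U$ of the same class. To each $G$-invariant metric $g$ on $\mathcal U$ one can assign, continuously, a $K$-invariant metric $g_V$ on $V$ with the same quotient metric and the same projections of regular geodesics.
\end{lemma}
\begin{proof}
For the first statement, use the inclusion $\Sym^qTV\subset\Sym^qT\mathcal U$ along $V$ and translate by $G$.

For the second, fix a $G$-invariant connection on the principal $K$-bundle $G\times V\to\mathcal U$ and a bi-invariant metric on $K$. Together with $g$, these define a $G\times K$-invariant metric on $G\times V$ for which the bundle map is a Riemannian submersion. Let $g_V$ be its quotient by $G$. The geodesics normal to the orbits, in $\mathcal U$ and in $V$, are then the projections of the geodesics of $G\times V$ normal to the $G\times K$-orbits.
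\end{proof}

We now work in a representation $V$ of $K$, with fixed subspace $S=V^K$. Balls are Euclidean. For $A\subset V$, let
$$|F|_A=\sup\{|F(x,\xi)|:\ (x,\xi)\in N_0,\ x\in A,\ |\xi|\leq1\}.$$
Let $[F]_A$ be defined like $\|F\|_A$, but using only the H\"older condition on $u^{(k)}$. Note that $N\subset V\times V^*$ does not depend on the metric.

For $y\in S$ and $0<r\leq1$, put
$$F^{y,r}(x,\xi)=F(y+rx,\xi),\qquad g^{y,r}(x)=g(y+rx).$$
The restriction of $F^{y,r}$ to a regular geodesic of $g^{y,r}$ is $t\mapsto u(rt)$, where $u$ is the restriction of $F$ to a regular geodesic of $g$. So rescaling multiplies H\"older seminorms by $r^s$.

\begin{lemma}
\label{compactness}
Let $V$ be unobstructed, and let $g_j$ be invariant metrics on $V$ converging smoothly on compact sets to a constant metric. Let $F_j$ be $q$-tensors. Assume there is a $C$ such that, for every $R\geq1$,
$$\limsup_j|F_j|_{B_R}\leq CR^s,\qquad [F_j]_{B_R}\to0,$$
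where the seminorm is computed with $g_j$. Then there is a $P\in\bigoplus_{p\leq k}\cB_{p,q}$ such that, along a subsequence, $|F_j-P|_{B_R}\to0$ for every $R$.
\end{lemma}
\begin{proof}
Use the limit metric as the inner product of $V$. By one-variable interpolation, the restrictions of the $F_j$ to the regular $g_j$-geodesics through a fixed ball are bounded in $C^s$ on bounded intervals, for large $j$. In particular they have a common modulus of continuity $\omega$.

We claim the $F_j$ are equicontinuous on compact subsets of $N_0$. Work in a chart of $V_0/K$. Take points $x,x'$ at distance $\epsilon$ and a unit covector $\xi$ at $x$. Follow the geodesic from $(x,\xi)$ for time $\sqrt\epsilon$ to a point $z$, and join $x'$ to $z$ by a short geodesic. The initial covectors of the two geodesics differ by $O(\sqrt\epsilon)$, and so do their final covectors. On each fiber the $F_j$ are uniformly bounded polynomials, hence uniformly Lipschitz. Thus
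$$|F_j(x,\xi)-F_j(x',\xi)|\leq C\sqrt\epsilon+2\omega(C\sqrt\epsilon),$$
which proves the claim.

Along a subsequence, $F_j\to F$ locally uniformly on $N_0$. The $g_j$-geodesics with a given initial direction in $N_0$ converge to a line. The restrictions of the $F_j$ to them subconverge to a polynomial, because their seminorms tend to zero. So $F$ is polynomial along lines, and $|F(x,\xi)|\leq C(1+|x|)^s|\xi|^q$. By Lemma \ref{liouville}(c) and the hypothesis on $V$, $F$ is the restriction of a polynomial $P$ as in the statement.

It remains to show that the convergence is uniform up to the singular set. The tensors $F_j-P$ are still bounded and equicontinuous along geodesics. Suppose that, along a subsequence, there are bounded $x_j\in V_0$ at which $(F_j-P)(x_j,\cdot)$ has norm at least $\delta>0$. We may assume that $x_j\to x$, that $N_{x_j}$ converges to a subspace $L$, and that $(F_j-P)(x_j,\cdot)$ converges to a nonzero polynomial $Q$ on $L$.

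Each $N_{x_j}$ meets every orbit, so $L$ does too. As $V\setminus V_0$ is algebraic, there is a unit vector $\xi\in L\cap V_0$ with $Q(\xi)\neq0$, and $x+t\xi\in V_0$ for all but finitely many $t$. Choose $g_j$-unit covectors $\xi_j\in N_{x_j}$ converging to $\xi$. Let $u_j$ be the restriction of $F_j-P$ to the geodesic from $(x_j,\xi_j)$. Then $u_j(0)\to Q(\xi)\neq0$, while $u_j(t)\to0$ whenever $x+t\xi\in V_0$. This contradicts equicontinuity.
\end{proof}

Next we produce Taylor polynomials along $S$. Lifts are not unique, so we fix a normal form. Write $V=S\oplus V'$, so that $N_0=S\times S^*\times N_0'$, where $N_0'$ belongs to $V'$. In $\R[V'\times V'^*]^K$, choose a bigraded complement $\cE'$ to the polynomials vanishing on $N_0'$. Let $\cE$ consist of the elements of $\R[S\times S^*]\otimes\cE'$ which are homogeneous of degree $q$ in $\xi$ and have degree at most $k$ in $x$.

Restriction to $N_0$ maps $\cE$ isomorphically onto $\bigoplus_{p\leq k}\cB_{p,q}$, so $|\cdot|_{B_1}$ is a norm on $\cE$. Moreover $\cE$ is preserved by $P\mapsto P^{y,r}$. By equivalence of norms, for $P\in\cE$, $y\in S$ and $l\leq k$,
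\begin{equation}
\label{norms}
|\partial_x^lP(y)|\leq Cr^{-l}|P|_{B_r(y)}.
\end{equation}
Here the left side is a derivative of the full tensor $P:V\to\Sym^qV$.

The next proof combines Campanato's method \cite{Campanato} with the blow-up argument of Simon \cite{Simon}, in the form used by Serra \cite{Serra}.

\begin{lemma}
\label{taylor}
Let $V$ be unobstructed, and consider a uniform family on $V$ with $\|F\|_V\leq1$. There is a $C$ such that, for each $F$ in the family and each $y\in S\cap\overline B_1$, some $P_y\in\cE$ satisfies
$$|P_y|_{B_1}\leq C,\qquad |F-P_y|_{B_r(y)}\leq Cr^s\quad(0<r\leq1).$$
\end{lemma}
\begin{proof}
Given $F$ and $y$, let $Q_r\in\cE$ minimize $|F-Q_r|_{B_r(y)}$, and let $e(r)$ be $r^{-s}$ times the minimum.

Suppose that $\Lambda\geq1$ and $e(r)\leq\Lambda$ for all $r\in[\rho,1]$. If $\rho\leq r\leq r'\leq\min(2r,1)$, then \eqref{norms} gives
$$|\partial_x^l(Q_{r'}-Q_r)(y)|\leq C\Lambda r^{s-l}.$$
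Since $l<s$, these bounds sum over dyadic scales. As $Q_1$ is uniformly bounded, we obtain
\begin{equation}
\label{dyadic}
|Q_\rho|_{B_1}\leq C\Lambda,\qquad |F-Q_\rho|_{B_r(y)}\leq C\Lambda r^s\quad(\rho\leq r\leq1).
\end{equation}
So it suffices to bound $e(r)$ independently of $F$, $y$ and $r$, for then a limit point of $Q_\rho$ as $\rho\to0$ serves as $P_y$.

Assume there is no such bound. Let $\Theta(\rho)$ be the supremum of $e(r)$ over all $(g,F)$, all $y$ and all $r\in[\rho,1]$. It is finite, non-increasing, and unbounded as $\rho\to0$. We can therefore choose $(g_j,F_j)$, $y_j$ and $r_j\to0$ so that the corresponding values $\Lambda_j=e(r_j)$ satisfy $\Lambda_j\geq\Theta(r_j)/2$ and $\Lambda_j\to\infty$. Let $P_j$ be the corresponding minimizers, and put
$$H_j=\frac{(F_j-P_j)^{y_j,r_j}}{\Lambda_jr_j^s}.$$
Then $|H_j-P|_{B_1}\geq1$ for every $P\in\cE$. By \eqref{dyadic}, $|H_j|_{B_R}\leq CR^s$ for $1\leq R\leq1/r_j$.

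Also by \eqref{dyadic}, the $(k+1)$-st derivative of $P_j$ along $g_j$-geodesics in $B_2$ is at most $C\Lambda_j$. So on segments of length at most $r_j$, the H\"older seminorm of $P_j$ is at most $C\Lambda_jr_j^{1-\alpha}$. Hence, for fixed $R$ and large $j$,
$$[H_j]_{B_R}\leq\Lambda_j^{-1}+Cr_j^{1-\alpha}\longrightarrow0,$$
computed with the metrics $g_j^{y_j,r_j}$. These metrics subconverge to a constant metric. By Lemma \ref{compactness}, a subsequence of $H_j$ converges to an element of $\cE$ uniformly over $B_1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Lifts can be glued with an invariant partition of unity, so it suffices to construct them near a given orbit, on a neighborhood that is the same for the whole family. We use induction on the dimension, and then the number of components, of the isotropy group $K$ of that orbit. By the Slice Theorem and Lemma \ref{tube}, we may work near $0$ in the slice representation $V$, and assume $\|F\|_V\leq1$. All constants below are independent of $(g,F)$.

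Take $y,y'\in S\cap\overline B_1$. By Lemma \ref{taylor} and \eqref{norms}, applied with $r=|y-y'|$ when this is at most $1/2$,
$$|\partial_x^l(P_y-P_{y'})(y)|\leq C|y-y'|^{s-l}\qquad(l\leq k).$$
Whitney's extension theorem \cite[Chapter VI]{Stein} gives a map $T_0:V\to\Sym^qV$, of bounded $C^{k,\alpha}$ norm, whose $k$-jet at each such $y$ is $P_y$. Averaging over $K$, we may take $T_0$ invariant. The remainder $F_1=F-T_0|_{N_0}$ satisfies
\begin{equation}
\label{remainder}
[F_1]_{B_2}\leq C,\qquad |F_1|_{B_r(y)}\leq Cr^s\quad(y\in S\cap\overline B_1,\ 0<r\leq1).
\end{equation}
If $S=V$, then $F_1=0$ over $B_1$ and we are done. This starts the induction.

Otherwise, identify $S$ with $\R^m$ and write $x=(x_S,x')$. Choose $\chi_1\in C_c^\infty(\R^m)$ and $\chi_2\in C_c^\infty(0,\infty)$ with
$$\sum_{n\in\mathbb Z^m}\chi_1(x_S-n)=1,\qquad\sum_{j\in\mathbb Z}\chi_2(2^jt)=1\quad(t>0).$$
Put $\chi(x)=\chi_1(x_S)\chi_2(|x'|)$, and let $A\subset V\setminus S$ be a bounded invariant open set containing its support. For $\nu=(j,n)$, put $r_\nu=2^{-j}$ and $y_\nu=2^{-j}n$. The functions $\chi((x-y_\nu)/r_\nu)$ form an invariant partition of unity on $V\setminus S$, with bounded overlap. Keep only the indices for which the support meets $B_\epsilon$. Here $\epsilon$ is fixed so small that $r_\nu\leq1$, $y_\nu\in B_1$ and $r_\nu A\subset B_1$ for all these indices.

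By \eqref{remainder}, the pairs
$$\big(g^{y_\nu,r_\nu},\ r_\nu^{-s}F_1^{y_\nu,r_\nu}\big)$$
form a uniform family on $A$, as $\nu$ and $(g,F)$ vary. The isotropy groups of $A$ are proper subgroups of $K$, and its slice representations occur in $M$. By induction these tensors have lifts $T_\nu$, bounded in $C^{k,\alpha}$ near the support of $\chi$. Define
$$T_1(x)=\sum_\nu r_\nu^s\,(\chi T_\nu)\Big(\frac{x-y_\nu}{r_\nu}\Big),$$
with $T_1=0$ on $S$. This is an invariant tensor, and it lifts $F_1$ over $B_\epsilon$.

The terms which do not vanish near $x$ have $r_\nu$ comparable to $|x'|$. So $|\partial^lT_1(x)|\leq C|x'|^{s-l}$ for $l\leq k$, and $\partial^kT_1$ has $\alpha$-H\"older seminorm at most $C$ on $B_{|x'|/2}(x)$. The first bound shows that $T_1$ is $C^k$ across $S$. It also gives the H\"older estimate for pairs of points not covered by the second. Thus $T_0+T_1$ is a lift of $F$ over $B_\epsilon$, with bounded $C^{k,\alpha}$ norm.
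\end{proof}

\begin{proof}[Proof of Theorem \ref{tensors}, and of Theorem \ref{obstruction} for tensors]
A tensor with a $C^s$ lift is $C^s$ along geodesics, because the geodesic flow is smooth. Assume the obstructions vanish as in Theorem \ref{obstruction}. For finite $s$, the opposite implication is Proposition \ref{uniform} for a single pair.

For $s=\infty$ we may again work in a slice $V$, where $F$ has lifts of every finite class. Let $\rho_1,\ldots,\rho_n$ generate $\R[V]^K$. An invariant tensor $T$ is a lift if and only if
$$T(d\rho_{i_1},\ldots,d\rho_{i_q})=F(d\rho_{i_1},\ldots,d\rho_{i_q})$$
on $V_0$, for all indices. The right sides extend to functions of every finite class, hence to smooth functions on $V$. This linear system for $T$ has polynomial coefficients, and it is solvable to every finite order at each point. By Krull's intersection theorem it is formally solvable at each point. A linear system with analytic coefficients and smooth right side which is formally solvable everywhere has a smooth solution \cite[Chapter VI]{Malgrange}. The average of such a solution over $K$ is a smooth lift.

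For the converse in Theorem \ref{obstruction}, let $F\in\cP_{p,q}$ with $p<s$. Its restrictions to the lines through a fixed ball are polynomials of degree at most $p$ with bounded coefficients. So $F$ is $C^s$ along geodesics. If it has a $C^s$ lift, the degree $p$ Taylor term of that lift shows that $F\in\cB_{p,q}$.

Theorem \ref{tensors} now follows from Proposition \ref{vanishing}, since $s<2$ allows only $p\leq1$.
\end{proof}

\section{Lifting metrics}
\label{metrics}

It remains to make the lift positive definite.

\begin{proof}[Proof of Theorem \ref{metric}, and of Theorem \ref{obstruction} for metrics]
If a $C^s$ invariant metric induces $h$, then its dual is a $C^s$ lift of $h^*$, so (i) holds. It is locally bounded above by a multiple of $g$, so (ii) holds.

Conversely, assume (i) and (ii), and consider a tube $G\times_KV$ around an arbitrary orbit. By Lemma \ref{tube} and section \ref{lifting}, $h^*$ has a $C^s$ lift $T$ on $V$. By (ii), there is a $c>0$ with $T(x,\xi)\geq c|\xi|^2$ for $(x,\xi)\in N_0$ and $x$ near $0$.

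Let $\xi\in V$ be arbitrary. The space $N_\xi$ meets every orbit, so it contains a principal point $y$. Then $(ty,\xi)\in N_0$ for all $t>0$, and letting $t\to0$ gives $T(0,\xi)\geq c|\xi|^2$. Hence $T$ is positive definite on a ball $B\subset V$.

Choose a $K$-invariant complement $\mathfrak m$ to $\mathfrak k$ in $\mathfrak g$, with a $K$-invariant inner product. Let $Y_1,\ldots,Y_r$ be the action fields of an orthonormal basis of $\mathfrak m$. At each $x\in B$ the tangent space of the tube is $T_xV\oplus\mathfrak m\cdot x$. So $T+\sum_aY_a^2$ is positive definite and $K$-invariant along $B$, and it extends to a $G$-invariant tensor on $G\times_KB$. This tensor still lifts $h^*$, because the $Y_a$ are tangent to the orbits.

Gluing these local tensors with an invariant partition of unity gives a positive definite $C^s$ lift of $h^*$ on $M$. Its dual is the required metric.
\end{proof}

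\begin{proof}[Proof of Corollary \ref{independent}]
The set $X_0$ consists of the points of $X$ with Euclidean tangent cone. So the isometry preserves the principal strata, and it is smooth on them by the Myers--Steenrod theorem. The projections of geodesics normal to the orbits are the quotient geodesics of $X$. These are determined by the metric of $X$, including their continuation through singular points; see \cite{LT} and \cite[Section 3]{MR}. So conditions (i) and (ii) of Theorem \ref{metric} are the same for $M$ and for $M'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Alexandrino and A. Lytchak, \emph{On smoothness of isometries between orbit spaces}, arXiv:1107.2563.

\bibitem{Boman} J. Boman, \emph{Differentiability of a function and of its compositions with functions of one variable}, Math. Scand. 20 (1967).

\bibitem{Campanato} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa 18 (1964).

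\bibitem{GS} V. Guillemin and M. Stenzel, \emph{Grauert tubes and the homogeneous Monge--Amp\`ere equation}, J. Differential Geom. 34 (1991).

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.

\bibitem{KSR} E. Khalili Samani and M. Radeschi, \emph{Rational ellipticity of $G$-manifolds from their quotients}, arXiv:2312.08202.

\bibitem{LS} L. Lempert and R. Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. 290 (1991).

\bibitem{Luna} D. Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire 33 (1973).

\bibitem{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. 85 (2010).

\bibitem{Malgrange} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.

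\bibitem{Mendes12} R. A. E. Mendes, \emph{Lifting tensors from orbifold quotients}, arXiv:1205.4765.

\bibitem{Mendes13} R. A. E. Mendes, \emph{Extending tensors on polar manifolds}, arXiv preprint, 2013.

\bibitem{MR} R. A. E. Mendes and M. Radeschi, \emph{Laplacian algebras, manifold submetries and the Inverse Invariant Theory Problem}, arXiv:1908.05796.

\bibitem{MS} T. Mengesha and J. M. Scott, \emph{Consistency in fractional Korn's inequalities on Lipschitz domains}, arXiv:2610.33325.

\bibitem{Schwarz75} G. W. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology 14 (1975), 63--68.

\bibitem{Schwarz80} G. W. Schwarz, \emph{Lifting smooth homotopies of orbit spaces}, Publ. Math. IH\'ES 51 (1980), 37--135.

\bibitem{Serra} J. Serra, \emph{Regularity for fully nonlinear nonlocal parabolic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015).

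\bibitem{Simon} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Tevelev} E. A. Tevelev, \emph{On the Chevalley restriction theorem}, J. Lie Theory 10 (2000).

\end{thebibliography}
\end{document}
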